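\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}
\newtheorem{assumption}{\bf Assumption}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\title{\LARGE\bf Exact Sliding Modes with Lipschitz Control and an Unknown Time-Varying Input Matrix: A Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In this paper, a super-twisting type controller is constructed for multivariable chains of integrators of any order, with a Lipschitz disturbance and an unknown time-varying input matrix. The controller measures only the output. It knows no bound on the uncertainties and nothing about the control direction. It keeps the output inside any prescribed barrier and makes it identically zero after a finite time, with a bounded gain and a globally Lipschitz control. A uniformly continuous input matrix only has to be bounded and to have a bounded inverse, so the control direction may rotate through all possible values. For an input matrix that varies arbitrarily in a compact set, exact rejection by a continuous control is shown to be possible if and only if the convex hull of the set contains no singular matrix.
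\end{abstract}

\section{Introduction}

Sliding mode control cancels matched disturbances exactly and in finite time \cite{Utkin}. When the disturbance is Lipschitz, the super-twisting algorithm \cite{Levant93} and its higher order versions \cite{Mercado} do so with a continuous control. Their design needs two kinds of prior information: a bound on the derivative of the disturbance, and a description of the coefficient that multiplies the control.

Barrier functions were introduced to remove the first requirement \cite{Obeid18}. The variable gain super-twisting controller of \cite{Obeid20}, which is the starting point of this paper, confines the output of a scalar first order system to a predefined neighborhood of zero. All bounds are unknown there, but the control coefficient is positive. Higher order versions are given in \cite{Laghrouche,Chitour}; the continuous controller with bounded gain in \cite{Chitour} assumes a constant positive coefficient. These results guarantee a neighborhood of zero, not an ideal sliding mode.

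The second requirement is more serious, especially with several inputs, where the coefficient is a matrix. The available approaches fall into three classes:
\begin{enumerate}[label=(\roman*)]
\item Robust multivariable super-twisting designs \cite{Nagesh,Moreno22,Geromel,Householder}.
\item Switching designs for an unknown control direction \cite{Drakunov,Bartolini,Oliveira}.
\item Extremum seeking and funnel control \cite{Scheinker,Schaa}.
\end{enumerate}

Designs in (i) are exact and continuous. They assume that the input matrix is known, or has a positive definite symmetric part after multiplication by a known matrix, or is constant and lies in a known polytope on which certain matrix inequalities are feasible. These are sufficient conditions, and they all presuppose a known direction in which to act.

Designs in (ii) look for the right direction on line, by a periodic switching function or by testing candidates. They concern a single input, or use a discontinuous control and restrict the way in which the input matrix may vary.

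In (iii), extremum seeking tolerates a time-varying unknown direction, but gives practical stability \cite{Scheinker}. The funnel controller of \cite{Schaa} enforces a barrier at any relative degree without output derivatives. It assumes a constant input matrix with positive definite symmetric part, and does not give exact convergence.

This leaves a basic question: what must be known about the input matrix in order to obtain an ideal sliding mode with a continuous control? The difficulty is that the output is zero during sliding, while the input matrix may meanwhile turn into its opposite. This paper answers the question for square systems.
\begin{itemize}
\item One controller, built only from the number of outputs, the order and the barrier, respects the barrier and reaches an ideal sliding mode in finite time. It works whenever the averages of the input matrix over short time intervals are uniformly invertible (Theorem~\ref{th:adaptive}).
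\item If the input matrix varies arbitrarily in a compact set, this condition is necessary, even for controllers that know the set and measure the whole state (Theorem~\ref{th:iff}).
\item If a convex set of nonsingular matrices contains all values of the input matrix and numerical bounds are known, no adaptation is needed. A time-invariant homogeneous controller then converges globally, and its regularization tolerates measurement noise (Theorem~\ref{th:fixed}).
\end{itemize}
To the best of our knowledge, none of the earlier controllers combines exactness and continuity with an unknown, rotating control direction, and no necessary and sufficient condition was available.

Several ingredients are borrowed. A phase that runs until it is trapped at a good direction goes back to Drakunov \cite{Drakunov}. Observers with a dynamically scaled gain, and the inequality on $PD+DP$ used below, come from \cite{Praly}. Restarting with a larger gain after each failure is in the spirit of \cite{Miller}. Lemma~\ref{lem:direction} is the separation argument of Clarke's inverse function theorem \cite{Clarke}. The new element is a search along a spiral whose radius is also the time scale of the loop. The radius is shown to dominate the unmeasured state and to collapse in finite time.

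Section II formulates the problem. Section III states the results and gives examples, and Section IV concludes. The proofs of the theorems are in the appendices.

Throughout, $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the induced norm and $\conv$ is the closed convex hull. An $r\times r$ matrix acts on $(\R^m)^r$ blockwise.

\section{Problem formulation}

Let $m,r\ge1$ and consider
\begin{equation}\label{eq:plant}
s^{(r)}(t)=\Gamma(t)\big(u(t)+\delta(t)\big),\qquad t\ge0,
\end{equation}
where $s(t)\in\R^m$ is the output, $u(t)\in\R^m$ is the control and $\Gamma:[0,\infty)\to\R^{m\times m}$ is measurable. The state is $x=(x_1,\dots,x_r)$ with $x_i=s^{(i-1)}$. Only $s$ is measured.

\begin{assumption}\label{as}
There exist $g,G,M>0$ and $h\in(0,\infty]$ such that $\delta$ is $M$-Lipschitz and, for every $t\ge 0$, the singular values of all matrices in
$\conv\{\Gamma(t'):\ t\le t'\le t+h\}$
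lie in $[g,G]$.
\end{assumption}

The assumption holds in two main cases.
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ takes its values in a compact set whose convex hull contains no singular matrix. Then $h=\infty$, and no regularity of $\Gamma$ is needed. For $m=r=1$ this includes the systems of \cite{Obeid20}.
\item $\Gamma$ is uniformly continuous, and $\Gamma$ and $\Gamma^{-1}$ are bounded. It suffices to take $h$ so small that $\Gamma$ varies by at most $1/(2\sup\|\Gamma^{-1}\|)$ on intervals of length $h$.
\end{enumerate}
The objective is to keep $s$ inside a barrier and to obtain $s\equiv0$ after a finite time, with a Lipschitz control and without knowing $g,G,M,h$ or the set in (a).

\subsection{Preliminaries}

\begin{definition}
A barrier is a continuous function $\psi:[0,\infty)\to(0,\infty)$ with $|s(0)|<\psi(0)$.
\end{definition}

For instance, $\psi$ may equal a given $\varepsilon>0$ from a given time $\bar t>0$ on. This prescribes both the neighborhood of zero and the reaching time.

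\begin{lemma}\label{lem:direction}
Let $\mathcal K$ be a compact convex set of $m\times m$ matrices with singular values at least $g$. For every $p\in\R^m$ there is a unit vector $\nu$ such that $p^\top\Gamma\nu\ge g|p|$ for all $\Gamma\in\mathcal K$.
\end{lemma}
\begin{IEEEproof}
Let $p\neq0$ and let $w$ be the point of least norm in $\{\Gamma^\top p:\Gamma\in\mathcal K\}$. Then $|w|\ge g|p|$ and $p^\top\Gamma w\ge|w|^2$ on $\mathcal K$. Take $\nu=w/|w|$.
\end{IEEEproof}

Define $(JZ)_i=Z_{i+1}$ with $Z_{r+1}=0$, $BW=(0,\dots,0,W)$ and $D=\operatorname{diag}(r+1,r,\dots,2)$.

\begin{lemma}\label{lem:P}
For every $\beta>0$ there are an $r\times r$ matrix $P>0$ and a row $f$ such that $V(Z)=Z^\top PZ$ satisfies
\begin{gather}
|Z_1|^2\le V(Z),\qquad V(Z_1,0,\dots,0)\le(1+\beta)|Z_1|^2,\label{eq:P1}\\
PD+DP\ge2P,\qquad 2Z^\top P(JZ-BfZ)+V(Z)\le0.\label{eq:P2}
\end{gather}
\end{lemma}
\begin{IEEEproof}
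It suffices to treat $m=1$. We build forms $V_j$ and rows $f_j$ in $Z_1,\dots,Z_j$ for which both inequalities in \eqref{eq:P2} are strict, with $Z_{j+1}$ as the input. Start from $V_1=Z_1^2$ and $f_1=1$. Put $\zeta=Z_{j+1}+f_jZ$ and $V_{j+1}=V_j+\alpha\zeta^2$. Below, $l_1,l_2$ are linear forms in $Z_1,\dots,Z_j$. One has
\[
\nabla V_{j+1}\cdot DZ-2V_{j+1}=(\nabla V_j\cdot DZ-2V_j)+2\alpha(r-j)\zeta^2+\alpha\zeta l_1 .
\]
This is positive definite for small $\alpha>0$, and a small $\alpha$ also preserves \eqref{eq:P1} with a strict second bound. Next choose the linear feedback $Z_{j+2}=-f_{j+1}Z$ so that $\dot\zeta=-\lambda\zeta$. Then $\dot V_{j+1}+V_{j+1}$ is a negative definite form in $Z_1,\dots,Z_j$ plus $\zeta l_2-\alpha(2\lambda-1)\zeta^2$. It is negative definite for large $\lambda$.
\end{IEEEproof}

\section{Main results}

We first describe the controller for a fixed gain $L>0$. Let $y=s+n$ be the measurement, with a measurable noise $n$. The controller has states $z\in(\R^m)^r$, $v\in\R^m$, a radius $\rho$ and a phase $\theta$:
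\begin{equation}\label{eq:ctrl}
\left\{
\begin{aligned}
u&=v+L\rho\,c(\theta),\qquad \dot v=L\,c(\theta),\\
\dot\rho&=\Lambda\chi-\mu\,(1-\rho_*/\rho),\qquad \dot\theta=K\chi/\rho,\\
\dot z_i&=z_{i+1}+\binom ri\frac{y-z_1}{(T\rho)^i},\qquad 1\le i\le r,\quad z_{r+1}=0 .
\end{aligned}\right.
\end{equation}
Here $c$ is a $2\pi$-periodic Lipschitz curve with $c(0)=0$ that passes near every point of a ball $\{|w|\le A\}\subset\R^m$ and stays in it. The number $\rho_*\ge0$ is a floor for $\rho$. The ideal controller has $\rho_*=0$ and is considered with $n=0$. The signal $\chi\in[0,1]$ is a performance test. With
\[
Z_i=\frac{z_i}{L\rho^{r+2-i}},\qquad W=\frac{y-z_1}{LT^r\rho^{r+1}},\qquad (B_TW)_i=\binom riT^{r-i}W ,
\]
it is defined by
\begin{equation}\label{eq:chi}
\begin{gathered}
F_T(Z,W)=2Z^\top P(JZ+B_TW)+V(Z),\\
\chi=\min\Big\{1,\ \max\big\{0,\ 4F_T(Z,W)-1,\ |W|-b,\ V(Z)-1\big\}\Big\}.
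\end{gathered}
\end{equation}

The first line of \eqref{eq:ctrl} has the proportional-integral structure of the super-twisting algorithm, with $\rho$ in place of $|s|^{1/2}$ and $c(\theta)$ in place of $-\operatorname{sign}(s)$. While the test fails ($\chi=1$), the control moves along an expanding spiral centered at $v$. While it succeeds ($\chi=0$), the phase stops, the center drifts towards $u$ and the radius shrinks.

For $\rho_*>0$ and $\rho(0)\ge\rho_*$, \eqref{eq:ctrl} is a locally Lipschitz differential equation. For $\rho_*=0$ it has to be convexified on the sliding set, just as $\operatorname{sign}(0)=[-1,1]$ in the super-twisting algorithm.

\begin{definition}\label{def:sol}
For $\rho_*=0$, a solution consists of a solution $x$ of \eqref{eq:plant} and continuous functions $z,v,\rho$, with $\rho\ge0$, $\rho>0$ initially, and $v$ Lipschitz with $|\dot v|\le LA$. On the open set $\{\rho>0\}$, the functions $z,\rho,\theta$ are locally absolutely continuous and \eqref{eq:ctrl} holds almost everywhere. Whenever $\rho=0$, one has $s=0$, $z=0$ and $u=v$.
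\end{definition}

Solutions are allowed to leave the sliding set, and the results concern all solutions. Their existence is obtained by letting $\rho_*\to0$.

\begin{theorem}\label{th:fixed}
Let $\kappa\ge1$ and $\beta\in(0,1]$. There exist parameters $P,A,b,c,\mu,\Lambda,K,T$ and constants $C>0$, $\eta\in(0,1]$, depending only on $m,r,\kappa,\beta$, with the following properties. Under Assumption~\ref{as}, the loop \eqref{eq:plant}, \eqref{eq:ctrl} has solutions on $[0,\infty)$, and they satisfy $|\dot u|\le CL$. Suppose moreover that $1/\kappa\le g$, $G\le\kappa$ and $M\le L$.
\begin{enumerate}[label=(\roman*)]
\item If $h=\infty$ and $\rho_*=0$, every solution satisfies $\rho\equiv0$, $s\equiv0$ and $u\equiv-\delta$ after a finite time.
\item If $h=\infty$, $\rho_*>0$ and $|n|\le\eta L\rho_*^{r+1}$, every solution satisfies $|s^{(i)}|\le CL\rho_*^{r+1-i}$, $0\le i\le r$, after a finite time.
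\item Let $\rho_*=0$. Assume that at some initial time $t_0$ one has $\rho=\rho_0\le h/4$, $\theta=0$, $z=(s,0,\dots,0)$ and
\begin{equation}\label{eq:init}
(1+\beta)|s|\le L\rho_0^{r+1},\quad |s^{(i)}|\le\eta L\rho_0^{r+1-i}\ \ (1\le i<r),\quad |u+\delta|\le\eta L\rho_0 .
\end{equation}
Then $|s(t)|\le(1+\beta)^{r+2}L\rho_0^{r+1}$ for $t\ge t_0$, and $\rho(t)=0$ for $t\ge t_0+8\rho_0/\mu$.
\end{enumerate}
\end{theorem}

Since $u=-\delta$ during sliding, the rate bound $CL$ with $L=M$ is optimal up to the factor $C$. The powers of $\rho_*$ in (ii) are the usual accuracy orders of a homogeneous sliding mode of order $r+1$ \cite{Levant05}.

We now remove all prior knowledge. Take $\rho_*=0$, fix a barrier $\psi$, and set
\[
\lambda_0=\max\Big\{\frac12,\frac{|s(0)|}{\psi(0)}\Big\},\qquad \lambda_k=1-\frac{1-\lambda_0}{2^{k}},\qquad (1+\beta_k)^{r+5}=\frac{\lambda_{k+1}}{\lambda_k}.
\]
The variable gain controller works in stages $k=0,1,\dots$, with $t_0=0$ and $u(0)=0$. Stage $k$ starts at $t_k$ and uses \eqref{eq:ctrl} with the parameters of Theorem~\ref{th:fixed} for $(\kappa,\beta)=(k+1,\beta_k)$. Write $\mu_k,\eta_k$ for the corresponding $\mu,\eta$, and let $U_k=(1+t_k)^{r+1}(1+\max_{[0,t_k]}|u|)$. Choose $\rho_k>0$ so small that, with $d_k=t_k+8\rho_k/\mu_k$,
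\begin{equation}\label{eq:rhok}
\rho_k\le\frac1{k+1}\min\Big\{1,\frac{\eta_k\psi(t_k)}{U_k}\Big\},\qquad \min_{[t_k,d_k]}\psi\ge\frac{\psi(t_k)}{1+\beta_k}.
\end{equation}
The gain of the stage is
\begin{equation}\label{eq:Lk}
L_k=(1+\beta_k)\lambda_k\psi(t_k)/\rho_k^{r+1},
\end{equation}
and the states are reset to $z=(s(t_k),0,\dots,0)$, $v=u(t_k)$, $\rho=\rho_k$, $\theta=0$. As $c(0)=0$, the control does not jump. The stage ends at
\begin{equation}\label{eq:end}
t_{k+1}=\min\Big\{\inf\{t\ge t_k:|s(t)|\ge\lambda_{k+1}\psi(t)\},\ \ 1+\inf\{t\ge d_k:\rho(t)>0\}\Big\},
\end{equation}
with $\inf\emptyset=\infty$. Thus the gain is changed when the output approaches the barrier, or one time unit after sliding has failed.

\begin{theorem}\label{th:adaptive}
Consider System \eqref{eq:plant} under Assumption~\ref{as}, with any initial state and any barrier $\psi$. With the controller \eqref{eq:ctrl}, \eqref{eq:rhok}--\eqref{eq:end}, which depends only on $m$, $r$ and $\psi$, solutions exist on $[0,\infty)$. For every solution:
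\begin{enumerate}[label=(\roman*)]
\item $|s(t)|<\psi(t)$ for all $t\ge0$;
\item there are finitely many stages, so the gain is bounded and $u$ is globally Lipschitz;
\item there is a finite $t^*$ such that $s(t)=0$ and $u(t)=-\delta(t)$ for all $t\ge t^*$.
\end{enumerate}
\end{theorem}

To state the converse, we call \emph{causal controller with continuous control} any rule that specifies closed-loop trajectories of \eqref{eq:plant}, possibly with internal states, such that:
\begin{enumerate}[label=(C\arabic*)]
\item a trajectory is a closed-loop one if and only if its restrictions to compact intervals $[0,t]$ are, and the latter property involves $\Gamma$ only on $[0,t)$;
\item there is a closed-loop trajectory from every initial state, and each one on a compact interval can be continued to $[0,\infty)$;
\item along closed-loop trajectories, $u$ is uniformly continuous on bounded intervals.
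\end{enumerate}
Such a controller may use the whole state, the disturbance and the past of $\Gamma$.

\begin{theorem}\label{th:iff}
Let $\mathcal G\subset\R^{m\times m}$ be compact, and let $\Gamma$ range over the measurable functions with values in $\mathcal G$. The following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\conv\mathcal G$ contains no singular matrix.
\item Some causal controller with continuous control gives $s\equiv0$ after a finite time, for all initial states, all $\Gamma$ and all Lipschitz $\delta$.
\item For some $\varepsilon>0$, some causal controller with continuous control makes every trajectory enter $\{|s|<\varepsilon\}$ at least once, for all initial states, all $\Gamma$ and $\delta=0$.
\end{enumerate}
\end{theorem}

Theorems~\ref{th:fixed}, \ref{th:adaptive} and \ref{th:iff} are proved in Appendices~\ref{app:A}, \ref{app:B} and \ref{app:C}.

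\subsection{Examples}

\emph{A rotating control direction.} Let $m=2$ and let $\Gamma(t)$ be the rotation by an unknown Lipschitz angle. The matrices $I$ and $-I$ may both occur infinitely often. Theorem~\ref{th:adaptive} applies, whatever the speed of rotation. If the angle is merely measurable, Theorem~\ref{th:iff} shows that no causal controller with continuous control works.

\emph{A set that cannot be made positive definite.} Let $\mathcal G$ consist of the four matrices
\[
\Gamma_1^\pm=\begin{pmatrix}16&\pm8\\0&1\end{pmatrix},\qquad \Gamma_2^\pm=\begin{pmatrix}1&0\\ \pm8&16\end{pmatrix}.
\]
Their convex combinations are strictly diagonally dominant by rows, hence nonsingular. So Theorems~\ref{th:fixed} and~\ref{th:adaptive} apply under arbitrary switching. On the other hand, with $p_1^\pm=(1,\mp4)^\top$ and $p_2^\pm=(\mp4,1)^\top$,
\[
\sum_{j,\pm}p_j^\pm(p_j^\pm)^\top\Gamma_j^\pm=\operatorname{diag}(32,-32)+\operatorname{diag}(-32,32)=0 .
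\]
Hence $\sum_{j,\pm}(p_j^\pm)^\top\Gamma_j^\pm Sp_j^\pm=0$ for every matrix $S$. No constant change of inputs gives the four matrices a positive definite symmetric part.

\section{Conclusion}

For square perturbed chains of integrators, an ideal sliding mode with a Lipschitz control and a prescribed barrier requires no prior knowledge of the input matrix or of the disturbance bound. Under arbitrary variation in a compact set, the only obstruction is a singular matrix in its convex hull.

The design is constructive but conservative, and the length of the curve $c$ grows exponentially with $m$. The variable gain is bounded but may be much larger than $M$; unlike the gain of \cite{Obeid20}, it does not decrease with the output. Robustness to noise has been proved for the fixed gain controller only.

\appendices
\section{Proof of Theorem~\ref{th:fixed}}\label{app:A}

Dividing $s,u,\delta,n,z,v$ by $L$, we may assume $L=1$. We fix the parameters and then proceed in six steps.

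\textbf{\textit{Choice of the parameters.}} They are selected in the following order.
\begin{enumerate}[label=\arabic*)]
\item Take $P,f$ from Lemma~\ref{lem:P} and $d\ge2$ with $PD+DP\le dP$. Put $\mu=1/(4d)$, $a_0=\max\{|fZ|:V(Z)\le1\}$ and
\begin{gather*}
a=2\kappa a_0,\qquad b=2\kappa a+1,\qquad \bar\Phi=2\kappa(b+2),\\
\bar E=2\bar\Phi+4,\qquad A=a+\bar E,\qquad \bar W=2\kappa(A+\bar E)+1 .
\end{gather*}
Note that $A\le2\bar E$.
\item Take $\Lambda\ge4$ such that $2Z^\top P(JZ+B_TW)\le(2\Lambda-2)V(Z)$ whenever $V(Z)\ge1$, $|W|\le\bar W$ and $0\le T\le1$.
\item By uniform continuity, take $\iota\in(0,1/(7\kappa)]$ such that
\begin{equation}\label{eq:iota}
F_T(Z,W)\le F_0(Z_0,W_0)+\tfrac14
\end{equation}
whenever $V(Z_0)\le1$, $|W_0|\le b$, $|Z-Z_0|\le\iota$, $|W-W_0|\le7\kappa\iota$ and $0\le T\le\iota$. Here $B_0=B$.
\item Let $c$ be a closed polygon in the ball $\{|w|\le A\}$, with $c(0)=0$, that passes within $\iota$ of every point of this ball. Let $\operatorname{Lip}c$ be its Lipschitz constant.
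\item Let $C_0$ bound $|JZ+B_TW|+|DZ|+A+1+\bar E$ for $V(Z)\le1$, $|W|\le\bar W$, $0\le T\le1$. Put $\ell=\min\{1/2,\iota/(2C_0)\}$ and take $K$ such that
\begin{equation}\label{eq:K}
8\Lambda/K\le\min\{\mu\ell/4,\ \ln(1+\beta)\}.
\end{equation}
Put $N=1+A(1+\Lambda)+K\operatorname{Lip}c$.
\item Take $T\le\iota$ with $T\bar W\le\beta$ and $T\Lambda\le1/(2r+4)$, small enough for \eqref{eq:trans} and the second step. Finally take $\eta$ small enough for the second and sixth steps.
\end{enumerate}

\textbf{\textit{Scaled equations.}} One always has
\begin{equation}\label{eq:rhodot}
\Lambda\chi-\mu\le\dot\rho\le\Lambda\chi,\qquad |\dot\rho|\le\Lambda,\qquad |\dot u|\le N-1
\end{equation}
on $\{\rho>0\}$. The functions $\rho$ and $\rho c(\theta)$ are continuous and vanish outside this set. Hence $\rho$ and $u$ are Lipschitz on the whole time interval, with the constants in \eqref{eq:rhodot}.

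Put $e=v+\delta$ and $\phi=u+\delta$. Where $\rho>0$, define
\[
E=\frac e\rho,\qquad \Phi=\frac\phi\rho=E+c(\theta),\qquad Y_i=\frac{x_i-z_i}{T^{r+1-i}\rho^{r+2-i}},\qquad \hat n=\frac n{T^r\rho^{r+1}} ,
\]
so that $W=Y_1+\hat n$. We use the time scales $d\tau=dt/\rho$ and $d\sigma=d\tau/T$. A prime denotes $d/d\tau$, and a dot always denotes $d/dt$. Direct differentiation gives
\begin{gather}
Z'=JZ+B_TW-\dot\rho DZ,\quad E'=c(\theta)+\dot\delta-\dot\rho E,\quad \theta'=K\chi,\quad(\ln\rho)'=\dot\rho,\label{eq:slow}\\
\frac{dY}{d\sigma}=(Q-T\dot\rho D)Y+B\Gamma\Phi-B_1\hat n ,\label{eq:fast}
\end{gather}
where $B_1$ is $B_T$ for $T=1$ and $QY=JY-B_1Y_1$. All eigenvalues of $Q$ equal $-1$. By Gronwall's lemma there is $C_1=C_1(r)$ such that, if $T\Lambda$ is small enough, the transition matrices of $Q-T\dot\rho D$ and of $Q-T\dot\rho(D-I)$ over a $\sigma$-interval of length $\xi$ are bounded by
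\begin{equation}\label{eq:trans}
C_1e^{-\xi/2}.
\end{equation}

\textbf{\textit{First step: existence and continuation.}} This step only uses that $\Gamma$ is bounded and $\delta$ is Lipschitz. For $\rho_*>0$ the set $\{\rho\ge\rho_*\}$ is invariant. By \eqref{eq:rhodot}, $u$ and $x$ are bounded on bounded intervals, and $z$ solves a linear equation with bounded coefficients. So solutions are global.

Let $n=0$. By \eqref{eq:fast},
\[
\frac{d(\rho Y)}{d\sigma}=\big(Q-T\dot\rho(D-I)\big)\rho Y+B\Gamma\phi .
\]
By \eqref{eq:trans}, $\rho Y$ is bounded on bounded time intervals, uniformly in $\rho_*$. Moreover,
\begin{equation}\label{eq:xz}
x_i-z_i=(T\rho)^{r+1-i}\rho Y_i,\qquad \dot z_i=z_{i+1}+\binom ri(T\rho)^{r-i}\rho Y_1 .
\end{equation}
So $(x,z,v,\rho,\rho\cos\theta,\rho\sin\theta)$ is locally Lipschitz, uniformly in $\rho_*$. By the Arzel\`a--Ascoli theorem, it converges locally uniformly along a sequence $\rho_*\to0$. The limit satisfies \eqref{eq:ctrl} with $\rho_*=0$ on $\{\rho>0\}$.

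Suppose that the limit has $\rho(t)=0$ at a time $t$ later than the initial one. Then $x(t)=z(t)$ by \eqref{eq:xz}. If $z(t)\ne0$, the approximating solutions eventually have $V(Z)\ge2$, hence $\dot\rho\ge\Lambda-\mu$, on a fixed neighborhood of $t$. The limit $\rho$ would then be negative just before $t$, which is impossible. So $z(t)=0$, and the limit is a solution in the sense of Definition~\ref{def:sol}.

Along any solution, $\rho(t)=0$ implies $x(t)=0$. Indeed, if $\rho>0$ just before $t$, this follows from the boundedness of $\rho Y$ and \eqref{eq:xz}. Otherwise $t$ is an accumulation point of zeros of $s$, and Rolle's theorem applies. The above construction also works from $x=z=0$, $\rho=0$, by starting the approximations at $\rho=\rho_*$. Hence every solution on a compact interval can be continued to $[0,\infty)$.

From now on, $1/\kappa\le g$, $G\le\kappa$, $|\dot\delta|\le1$ and $|\hat n|\le\eta T^{-r}$. In particular $|\dot\phi|\le N$.

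\textbf{\textit{Second step: the observer sees an averaged input matrix.}} Consider an interval starting at $\tau_0$ on which $0<\rho\le h$. Define the $rm\times m$ matrix $H$ by
\[
\frac{dH}{d\sigma}=\big(Q-T\dot\rho(D-I)\big)H+B\Gamma,\qquad H(\tau_0)=-Q^{-1}B\Gamma(\tau_0),
\]
and let $\bar\Gamma$ be its first block. Let $H^0$ solve the same problem without the term in $\dot\rho$. By \eqref{eq:trans}, there is $C_2=C_2(r)$ with $\|H\|\le C_2\kappa$ and $\|H-H^0\|\le C_2\kappa T\Lambda$.

The transfer function from the last block to the first one is that of $r$ identical first order lags. Therefore, extending $\Gamma$ by the constant $\Gamma(\tau_0)$ before $\tau_0$, the first block of $H^0$ is
\[
\int_0^\infty q(\xi)\,\Gamma(\tau-T\xi)\,d\xi,\qquad q(\xi)=\frac{\xi^{r-1}e^{-\xi}}{(r-1)!},
\]
and $q$ is a probability density. We require $T$ to satisfy
\[
C_2\kappa T\Lambda+2\kappa\int_{1/(2T)}^\infty q(\xi)\,d\xi\le\frac1{2\kappa}.
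\]
Then $\bar\Gamma(\tau)$ lies within $1/(2\kappa)$ of the convex hull of the values of $\Gamma$ on $[\tau-\frac12,\tau]$. A $\tau$-interval of length $1$ lasts at most $h$ in the time $t$. Assumption~\ref{as} and Lemma~\ref{lem:direction} thus give $\|\bar\Gamma\|\le2\kappa$ and the following property:
\begin{equation}\label{eq:dir}
\text{for all $\tau_1$ and $p$ there is a unit $\nu$ with}\quad p^\top\bar\Gamma(\tau)\nu\ge\frac{|p|}{2\kappa}\quad\text{for }\tau_1\le\tau\le\tau_1+\tfrac12,
\end{equation}
all times being taken in the interval considered. In particular, the singular values of $\bar\Gamma$ are at least $1/(2\kappa)$.

Put $R=Y-H\Phi$. Since $\Phi'=\dot\phi-\dot\rho\Phi$, equation \eqref{eq:fast} gives
\[
\frac{dR}{d\sigma}=(Q-T\dot\rho D)R-TH\dot\phi-B_1\hat n .
\]
The forcing term does not involve the size of the state. By \eqref{eq:trans}, its contribution to $|R|+|\hat n|$ is at most $C_3(\kappa TN+\eta T^{-r})$, with $C_3=C_3(r)$. We choose $T$, and then $\eta$, so that this is at most $\iota/2$. Then
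\begin{equation}\label{eq:obs}
|R|+|\hat n|\le\frac\iota2+C_1e^{-(\tau-\tau_0)/(2T)}\big(|Y(\tau_0)|+C_2\kappa|\Phi(\tau_0)|\big).
\end{equation}
A subinterval is called \emph{regular} if $|R|+|\hat n|\le\iota$ on it, for some choice of $\tau_0$. On a regular interval,
\begin{equation}\label{eq:reg}
|W-\bar\Gamma\Phi|\le\iota .
\end{equation}

\textbf{\textit{Third step: the radius dominates the state.}} We work on a regular interval. First we claim that, almost everywhere where $|E|\ge\bar E$,
\begin{equation}\label{eq:e}
\frac{d|e|}{dt}-\lambda\dot\rho\le-1\qquad\text{for every }\lambda\in[\bar E,|E|].
\end{equation}
If $\chi=1$, the left side is at most $A+1-3\bar E\le-1$. If $\chi<1$, then $|W|<b+1$, so $|\Phi|\le\bar\Phi$ by \eqref{eq:reg}. Since $\dot e=\Phi-E+\dot\delta$, the left side is at most $\bar\Phi+1-|E|+\mu|E|\le\bar\Phi+1-\bar E/2=-1$. This proves \eqref{eq:e}. Taking $\lambda=|E|$ gives
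\begin{equation}\label{eq:E}
|E|'\le-1\qquad\text{where }|E|\ge\bar E .
\end{equation}

Next suppose $|E|\le\bar E$. Then $|W|\le\bar W$ by \eqref{eq:reg}, and we claim that
\begin{equation}\label{eq:V}
V'\le-V/4\qquad\text{where }V=V(Z)\ge1 .
\end{equation}
Indeed, $V'=F_T-V-\dot\rho\,Z^\top(PD+DP)Z$. If $\chi<1$, then $F_T<1/2$, so $V'\le\frac12-V+\mu dV\le-V/4$. If $\chi=1$, the choice of $\Lambda$ and \eqref{eq:P2} give $V'\le(2\Lambda-2)V-2(\Lambda-\mu)V\le-V$.

Call an interval \emph{good} if it is regular and $|E|\le\bar E$, $V\le1$ on it. By \eqref{eq:E} and \eqref{eq:V}, a regular interval is good as soon as these two bounds hold at its left end.

\textbf{\textit{Fourth step: the search is short and the radius decays.}} We claim that, on a good interval, $\theta$ increases by at most $2\pi$ over any window $[\tau_1,\tau_1+\ell]$.

Let $Z_0,E_0,\theta_0$ be the values at $\tau_1$, and put $p=B^\top PZ_0$. Take $\nu$ from \eqref{eq:dir} and set $\Phi^*=-a\nu$. Since $|\Phi^*-E_0|\le A$, there is $\theta^*\in[\theta_0,\theta_0+2\pi)$ with $|E_0+c(\theta^*)-\Phi^*|\le\iota$.

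Consider a time $\tau$ in the window at which $\theta^*\le\theta\le\theta^*+\min\{1,\iota/\operatorname{Lip}c\}$. Then $\theta-\theta_0\le8$, and \eqref{eq:rhodot}, \eqref{eq:K} give
\[
\int_{\tau_1}^\tau(1+|\dot\rho|)\,d\tau\le\ell+\mu\ell+8\Lambda/K\le2\ell .
\]
By \eqref{eq:slow}, $|Z-Z_0|+|E-E_0|\le2C_0\ell\le\iota$. Hence $|\Phi-\Phi^*|\le3\iota$. With $W_0=\bar\Gamma(\tau)\Phi^*$ we obtain
\[
|W_0|\le b-1,\qquad |W-W_0|\le7\kappa\iota\le1,\qquad |W|\le b .
\]
By \eqref{eq:P2} and \eqref{eq:dir},
\[
F_0(Z_0,W_0)\le2p^\top fZ_0+2p^\top W_0\le2a_0|p|-\frac a\kappa|p|=0 .
\]
So $F_T(Z,W)\le1/4$ by \eqref{eq:iota}. As $V\le1$, we get $\chi=0$, that is, $\theta'=0$. The phase therefore cannot pass $\theta^*$ within the window, which proves the claim.

It follows from \eqref{eq:K} that, for $\tau_1\le\tau$ in a good interval,
\[
\int_{\tau_1}^{\tau}\Lambda\chi\,d\tau\le\frac{2\pi\Lambda}K\Big(1+\frac{\tau-\tau_1}\ell\Big)\le\ln(1+\beta)+\frac\mu4(\tau-\tau_1).
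\]
Where $\rho\ge2\rho_*$, one has $(\ln\rho)'\le\Lambda\chi-\mu/2$. We integrate from the last time at which $\rho=2\rho_*$, or from $\tau_1$ if there is none, and obtain
\begin{equation}\label{eq:decay}
\rho(\tau)\le(1+\beta)\max\big\{\rho(\tau_1)e^{-\mu(\tau-\tau_1)/4},\ 2\rho_*\big\}.
\end{equation}
On a good interval we also have $|Y_1|\le\bar W$, $|Y|\le\iota+C_2\kappa(A+\bar E)$ and $x_i=\rho^{r+2-i}(Z_i+T^{r+1-i}Y_i)$. With \eqref{eq:P1} and $s^{(r)}=\rho\Gamma\Phi$, this gives, for a suitable $C_4$,
\begin{equation}\label{eq:size}
|s|\le(1+\beta)\rho^{r+1},\qquad |s^{(i)}|\le C_4\rho^{r+1-i}\quad(0\le i\le r).
\end{equation}

\textbf{\textit{Fifth step: no solution leaves the sliding set.}} Let $\rho_*=0$, and suppose $\rho(t_1)=0$ and $e(t_1)=0$. Put $t_2=t_1+\min\{1,h/\Lambda\}$, so that $\rho\le h$ on $[t_1,t_2]$. Assume, for a contradiction, that $\{\rho>0\}\cap(t_1,t_2)$ is nonempty. Let $(t_a,t_b)$ be any of its components; then $\rho(t_a)=0$.

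Every compact subinterval of $(t_a,t_b)$ is regular. To see this, apply \eqref{eq:obs} from a time $t_0\downarrow t_a$. The last bracket in \eqref{eq:obs} is $O(\rho(t_0)^{-r-1})$. Since $(\ln\rho)'\le\Lambda$, the exponential is at most $(\rho(t_0)/\rho(t))^{1/(2T\Lambda)}$, and $1/(2T\Lambda)\ge r+2$. So their product tends to zero, uniformly on the subinterval.

Consider the Lipschitz function $w=\max\{|e|-\bar E\rho,0\}$ on $[t_1,t_2]$. By \eqref{eq:e} with $\lambda=\bar E$, one has $\dot w\le0$ almost everywhere on $\{\rho>0\}$. On $\{\rho=0\}$ we have $x_r=0$, hence $\Gamma e=\dot x_r=0$ almost everywhere. So $w=0$, and then $\dot w=0$, almost everywhere on that set. As $w(t_1)=0$, we get $w\equiv0$. Thus $|E|\le\bar E$ and $|W|\le\bar W$ on $(t_a,t_b)$.

Suppose that $V>1$ somewhere in $(t_a,t_b)$. Since $\rho\le\Lambda(t-t_a)$, we have $\tau\to-\infty$ as $t\downarrow t_a$. By \eqref{eq:V}, $V\to\infty$ as $t\downarrow t_a$. So $\chi=1$ and $\rho=(\Lambda-\mu)(t-t_a)$ near $t_a$. But $z(t_a)=0$ and
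\[
\dot z_i=z_{i+1}+\binom riT^{r-i}\rho^{r+1-i}W .
\]
Integrating for $i=r,r-1,\dots,1$ gives $z_i=O((t-t_a)^{r+2-i})$. Then $Z$ is bounded near $t_a$, which is absurd.

Hence all compact subintervals of $(t_a,t_b)$ are good. Now \eqref{eq:decay} gives $\rho(t)\le(1+\beta)\rho(t_0)$ for $t_a<t_0<t<t_b$. Letting $t_0\downarrow t_a$ yields $\rho(t)=0$, a contradiction. Therefore $\rho\equiv0$ and $s\equiv0$ on $[t_1,t_2]$, and $e\equiv0$ there by \eqref{eq:plant}. Repeating the argument shows that this holds on $[t_1,\infty)$.

\textbf{\textit{Sixth step: conclusion.}} Consider the maximal initial interval on which $\rho>0$. On it $\tau$ ranges over a half-line, because $|(\ln\rho)'|\le\Lambda$ and $\rho$ grows at most linearly in $t$.

Let $h=\infty$. By \eqref{eq:obs}, \eqref{eq:E} and \eqref{eq:V}, applied in this order, some half-line $[\tau_1,\infty)$ is good. If $\rho_*>0$, then \eqref{eq:decay} gives $\rho\le4\rho_*$ after a finite time, and \eqref{eq:size} proves (ii). If $\rho_*=0$, then \eqref{eq:decay} gives $\int^\infty\rho\,d\tau<\infty$. So $\rho$ vanishes at a finite time $t_1$, and $e(t_1)=0$ because $|e|\le\bar E\rho$. The fifth step proves (i).

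Under the hypotheses of (iii), \eqref{eq:P1} and \eqref{eq:init} give, at the initial time,
\[
V\le1,\qquad |E|=|\Phi|\le\eta,\qquad |Y|\le\sqrt r\,\eta T^{-r}.
\]
We take $\eta$ so small that $C_1(\sqrt r\,\eta T^{-r}+C_2\kappa\eta)\le\iota/2$. By \eqref{eq:obs} and the third step, the solution is on a good interval for as long as $0<\rho\le h$. By \eqref{eq:decay}, $\rho\le(1+\beta)\rho_0e^{-\mu(\tau-\tau_0)/4}\le h/2$, so $\rho$ never reaches $h$. It vanishes after a time at most $4(1+\beta)\rho_0/\mu\le8\rho_0/\mu$, and $e$ vanishes with it. The fifth step and \eqref{eq:size} prove (iii). \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:adaptive}}\label{app:B}

By the first step of Appendix~\ref{app:A}, the solution of each stage exists and can be continued, whether or not its parameters suit the plant. By induction, $|s(t_k)|\le\lambda_k\psi(t_k)$. So each stage has positive length, and $|s|\le\lambda_{k+1}\psi<\psi$ during stage $k$.

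We show that a stage with a large index never ends. Integrating \eqref{eq:plant} and using $|\delta(t)|\le|\delta(0)|+Mt$, we find $C_5$, depending only on $r,G,M,\delta(0),x(0)$, such that
\[
|x(t_k)|+|u(t_k)+\delta(t_k)|\le C_5U_k .
\]
On the other hand, $L_k\rho_k^{r+1}\ge\psi(t_k)/2$ and $\rho_k\le1$. So \eqref{eq:rhok} gives, for $1\le i\le r$,
\[
\eta_kL_k\rho_k^{r+1-i}\ge\frac{\eta_k\psi(t_k)}{2\rho_k}\ge\frac{k+1}2\,U_k .
\]
In particular $L_k\ge(k+1)/2$. Suppose that
\begin{equation}\label{eq:kstar}
k+1\ge\max\{1/g,\ G,\ 2M,\ 4/h,\ 2C_5\}.
\end{equation}
Then all hypotheses of Theorem~\ref{th:fixed}(iii) hold at $t_k$, the first inequality of \eqref{eq:init} being a consequence of \eqref{eq:Lk}. Hence $\rho\equiv0$ and $s\equiv0$ from $d_k$ on. On $[t_k,d_k]$,
\[
|s(t)|\le(1+\beta_k)^{r+3}\lambda_k\psi(t_k)\le(1+\beta_k)^{r+4}\lambda_k\psi(t)<\lambda_{k+1}\psi(t).
\]
Both infima in \eqref{eq:end} are thus infinite.

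Every solution therefore has a last stage $k$, whose index does not exceed the least one satisfying \eqref{eq:kstar}. This proves global existence and (i). The control is continuous at the resets and Lipschitz within each stage, which proves (ii). The last stage need not satisfy \eqref{eq:kstar}. But it never ends, so \eqref{eq:end} forces $\rho\equiv0$ on $[d_k,\infty)$. There $s\equiv0$, and $u\equiv-\delta$ by \eqref{eq:plant}. This proves (iii). \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:iff}}\label{app:C}

If (i) holds, then Assumption~\ref{as} holds with $h=\infty$, by compactness. Use the controller of Theorem~\ref{th:adaptive} with $\psi\equiv1+|s(0)|$. It satisfies (C1) by construction, and (C2), (C3) by Appendix~\ref{app:B}. So (i) implies (ii). Clearly (ii) implies (iii).

Suppose that (i) fails, and fix $\varepsilon>0$ and a causal controller with continuous control. There are finitely many $\Gamma_j\in\mathcal G$, weights $\alpha_j>0$ and a unit vector $p$ such that $\sum_j\alpha_jp^\top\Gamma_j=0$. Hence, for every $u$, some $j$ satisfies $p^\top\Gamma_ju\ge0$. Take $\delta=0$ and $s^{(i)}(0)=(\varepsilon+1)p$ for $0\le i<r$.

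We construct $\Gamma$ and a closed-loop trajectory by induction, starting from $t_0=0$. Given the trajectory on $[0,t_k]$, choose $j$ with $p^\top\Gamma_ju(t_k)\ge0$. Set $\Gamma=\Gamma_j$ from $t_k$ on, and continue the trajectory by (C1) and (C2). Let $t_{k+1}$ be the first later time at which $p^\top\Gamma_ju(t)=-e^{-t}$. If there is none, the construction stops.

If $t_k$ increased to a finite $t^*$, we would obtain a closed-loop trajectory on $[0,t^*)$ with
\[
\max_j\|\Gamma_j\|\ |u(t_{k+1})-u(t_k)|\ge e^{-t^*}\quad\text{for all }k,
\]
contrary to (C3). So the construction defines a piecewise constant $\Gamma$ and a closed-loop trajectory on $[0,\infty)$. Along it, $p^\top s^{(r)}\ge-e^{-t}$. Hence $p^\top s^{(r-1)}\ge\varepsilon$, and successive integrations give $p^\top s\ge\varepsilon$ for all $t\ge0$. Thus (iii) fails. \hfill$\blacksquare$

\end{document}
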